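\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\defi}{\mathfrak D}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\pr}{pr}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\Aff{\mathbb{A}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Deficiency of Hilbert schemes]{The Smith--Thom deficiency of Hilbert schemes of three and more points}
\author{Claude}
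\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the study of the Smith--Thom deficiency from Hilbert squares to the Hilbert schemes $X^{[k]}$ of any number of points on a real nonsingular projective variety of dimension $n\ge2$. We show that the maximality of $X^{[k]}$ for a single $k\ge 2$ forces that of $X$ and of $X^{[2]}$, and we express the deficiency of $X^{[3]}$ exactly through the Betti numbers of $X$, $X^{[2]}$ and their real loci. For $n\ge3$ we prove that, whatever $X$ is, $X^{[k]}$ is not maximal when $k$ is large, and that its deficiency is at least $\exp(\varepsilon_n k^{1-1/n})$.
\end{abstract}

\maketitle

\section{Introduction}

By Smith theory, the total $\FF_2$-Betti number $\beta_*$ of the real locus of a real projective variety $Y$, singular or not, does not exceed that of its complex locus. The nonnegative integer
$$
\defi(Y)=\beta_*(Y(\CC))-\beta_*(Y(\RR))
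$$
is the \emph{Smith--Thom deficiency} of $Y$, and $Y$ is \emph{maximal} when it is zero.

Let $X$ be a real nonsingular projective variety of dimension $n\ge2$. Kharlamov and R\u asdeaconu proved in \cite[Theorems 1.1 and 1.2]{KR} that $X$ is maximal as soon as its Hilbert square is, and that a maximal complete intersection satisfies
\begin{equation}\label{square}
\defi(X^{[2]})=4\sum_{l=1}^{[n/2]}\sum_{i=0}^{l-1}\bigl(\beta_i(X(\RR))-1\bigr).
\end{equation}
Their later papers \cite{KR-eff,KR-bounds} give formulas and lower bounds for the squares of other varieties. Beyond the square, Fu \cite{Fu} showed that the maximality of $X^{[2]}$ implies that of $X^{[3]}$. For surfaces with $H^1(X;\FF_2)=0$, Billi, Fu, Grossi and Kharlamov \cite{BFGK}, completing \cite{KR-surf,Fu}, showed that the maximality of $X^{[k]}$ does not depend on $k\ge 2$.

In this paper both $n$ and $k$ are arbitrary. Our first two theorems extend the two results of \cite{KR} quoted above.

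\begin{thm}\label{converse}
Let $X$ be a real nonsingular projective variety of dimension $n\ge2$, and let $k\ge2$. If $X^{[k]}$ is maximal, then $X$ and $X^{[2]}$ are maximal. Moreover, $\defi(X^{[k]})\ge\defi(X^{[2]})$ for every maximal $X$.
\end{thm}

\begin{thm}\label{cube}
Let $X$ be any real nonsingular projective variety of dimension $n\ge1$. Put $\beta=\beta_*(X)$ and $\rho=\beta_*(X(\RR))$. Then
$$
\defi(X^{[3]})=\rho\,\defi(X^{[2]})+
\left(\beta_*(X^{[2]})+\binom n2-\frac{\beta^2+\beta\rho+\rho^2-1}{3}\right)\defi(X).
$$
In particular, $\defi(X^{[3]})=\beta_*(X)\defi(X^{[2]})$ if $X$ is maximal.
\end{thm}

Together with \eqref{square} and \cite[Corollary 1.3, Theorem 1.5]{KR}, they give the following.

\begin{cor}\label{ci}
Let $X$ be a real nonsingular projective complete intersection of dimension $n\ge2$.
\begin{itemize}
\item[1)] If $X$ is maximal, then
$\defi(X^{[3]})=4\beta_*(X)\sum_{l=1}^{[n/2]}\sum_{i=0}^{l-1}\bigl(\beta_i(X(\RR))-1\bigr)$.
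\item[2)] If $X^{[k]}$ is maximal for some $k\ge2$, then $X$ is maximal and $\beta_i(X(\RR))=1$ for $0\le i<[n/2]$. When $n$ is even, $X$ must then be a linear space, a quadric, an intersection of two quadrics, or a cubic surface.
\end{itemize}
\end{cor}

The condition in 2) is also sufficient for $k=2,3$, and for all $k$ if $n=2$. One might therefore expect it to be always sufficient. Our principal result shows that from dimension three on maximality is eventually lost for every variety, even for $\PP^n$.

\begin{thm}\label{main}
Let $n\ge3$.
\begin{itemize}
\item[1)] There is $\varepsilon_n>0$ such that every real nonsingular projective variety $X$ of dimension $n$ satisfies
$$
\defi(X^{[k]})\ge\exp\bigl(\varepsilon_nk^{1-1/n}\bigr)\quad\text{for all sufficiently large }k.
$$
\item[2)] There is an absolute constant $k_0$, independent of $n$, such that $X^{[k]}$ is not maximal whenever $k\ge k_0$ and such an $X$ is a complete intersection or is defined over $\QQ$.
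\end{itemize}
\end{thm}

The bound on $n$ is optimal, since all $(\PP^2)^{[k]}$ are maximal \cite{Fu}. Two questions are left open. We do not decide the maximality of $X^{[k]}$ for $4\le k<k_0$ when $n\ge3$ and $X^{[2]}$ is maximal. Also, the threshold which we obtain in 1) depends on a field of definition of $X$.

To prove Theorem \ref{main}, we show that complex conjugation acts nontrivially on a Galois composition factor of $H^*(X^{[k]};\FF_2)$. This factor comes from irreducible components of a torus fixed locus in $(\Aff^3)^{[k]}$. Gradings are a familiar source of pathologies of Hilbert schemes, see Jelisiejew \cite{J}. Closest to our construction is the work of Schmiermann \cite{S}, who describes fixed loci of Quot schemes by configurations of subspaces and proves Murphy's law for them in at least four variables. In three variables we use instead sheaves on a disc, modelled on the parabolic representations of twist knots \cite{Riley,HS}.

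\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item[1)] The variety $X$ is geometrically connected. A variety and its set of complex points are denoted by the same letter, $c$ is complex conjugation, and $G=\{1,c\}$.
\item[2)] $X^{[k]}$ is the whole Hilbert scheme, with all its components, and $X^{(k)}$ is the symmetric power.
\item[3)] Coefficients are $\FF_2$ when they are not shown. On closed manifolds, homology is identified with cohomology by Poincar\'e duality.
\end{itemize}

\section{Preliminaries}

\subsection{Smith theory}

For a real projective variety $Y$, let $\cI(Y)\subset H^*(Y)$ be the image of the equivariant cohomology $H^*_G(Y)$, and let $\cB(Y)\subset H_*(Y)$ be its annihilator. The subring $\cI(Y)$ consists of $c$-invariant classes and contains the Chern classes of vector bundles defined over $\RR$.

\begin{lem}\label{smith}
One has $\defi(Y)=2\dim\cB(Y)\ge2\rank(1+c^*)$. The spaces $\cB$ are preserved by push-forwards under real morphisms, and by pull-backs under real morphisms of nonsingular projective varieties.
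\end{lem}

\begin{proof}
By the localization theorem, the finitely generated $\FF_2[u]$-module $H_G^*(Y)$ has rank $\beta_*(Y(\RR))$. Suppose that it has $t$ cyclic torsion summands. The Gysin sequence gives
$$
0\to H_G^*(Y)/u\to H^*(Y)\to\ker u\to0 .
$$
Hence $\beta_*(Y)=\beta_*(Y(\RR))+2t$, and $\cI(Y)$ has codimension $t$. The inequality follows from $\cI(Y)\subset\ker(1+c^*)$. The last assertion is dual to the stability of $\cI$ under equivariant pull-backs and Gysin maps.
\end{proof}

\subsection{A Galois obstruction to maximality}\label{galois}

Fix a finitely generated field $K\subset\RR$, with algebraic closure $\bar K\subset\CC$. The group $\Gamma=\Gal(\bar K/K)$ contains $c$. For a finite continuous $\FF_2[\Gamma]$-module $V$, let $\nu(V)$ be the number of composition factors on which $c$ acts nontrivially. For a continuous representation of finite dimension over $\QQ_2$, define $\nu$ by reducing a stable lattice modulo $2$. By the Brauer--Nesbitt theorem this is well defined and additive in exact sequences. It does not change under Tate twists.

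Let $Y$ be a separated scheme of finite type over $K$. Comparison with \'etale cohomology makes $\Gamma$ act on $H^*_c(Y)$ and $H^*_c(Y;\QQ_2)$, and $c$ acts as $c^*$. By Deligne \cite{D}, $H^i_c(Y;\QQ_2)$ has a weight filtration $W$ with weights $\le i$, and $\Gamma$-equivariant maps between such groups are strict for $W$. Put
$$
\mathsf P(Y)=\bigoplus_i\Gr^W_iH_c^i(Y;\QQ_2),\qquad \nu(Y)=\nu(\mathsf P(Y)).
$$
The reduction of a lattice in $H_c^*(Y;\QQ_2)$ is a subquotient of $H_c^*(Y)$, and each factor counted by $\nu$ contributes to the rank of $1+c^*$. So for projective $Y$ we have
\begin{equation}\label{obstruction}
\defi(Y)\ge2\rank(1+c^*)\ge2\nu(Y).
\end{equation}
If $Z\subset Y$ is closed, with complement $U$, the sequence
$$
0\to\mathsf P(U)\to\mathsf P(Y)\to\mathsf P(Z)\to\bigoplus_i\Gr_i^WH_c^{i+1}(U;\QQ_2)
$$
is exact. Therefore
\begin{equation}\label{cut}
\nu(U)\le\nu(Y)\le\nu(U)+\nu(Z),\qquad \nu(Z)\le\nu(Y)+\dim H_c^*(U;\QQ).
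\end{equation}
The next lemma is a variant of Borel's localization theorem.

\begin{lem}\label{torus}
If a split torus $T$ acts on a quasi-projective $K$-scheme $Y$, then $\nu(Y)\ge\nu(Y^T)$.
\end{lem}

\begin{proof}
By induction we may take $T=\mathbb G_m$. Let $Y_m=(Y\times(\Aff^{m+1}\setminus0))/T$. This is a bundle over $\PP^m$ with fiber $Y$, trivial over each standard cell, so $\nu(Y_m)\le(m+1)\nu(Y)$ by \eqref{cut}. It contains $Y^T\times\PP^m$ as a closed subset, with complement $U_m$, where $U=Y\setminus Y^T$.

Topologically, $U_m=(U\times S^{2m+1})/S^1$. The stabilizers on $U$ are finite, so the proper map $U_m\to U/S^1$ has coherently oriented lens spaces as fibers. Its Leray spectral sequence bounds $\dim H_c^*(U_m;\QQ)$ by $C=2\dim H_c^*(U/S^1;\QQ)$, which is finite as $U/S^1$ is semialgebraic. Now \eqref{cut} gives $(m+1)\nu(Y^T)\le(m+1)\nu(Y)+C$, and we let $m\to\infty$.
\end{proof}

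\begin{lem}\label{etale}
If $X$ is a nonsingular projective $K$-variety of dimension $n$, then $\nu(X^{[k]})\ge\nu((\Aff^n)^{[k]})$.
\end{lem}

\begin{proof}
Put $Y=(\Aff^n)^{[k]}$. Choose a nonempty open $U\subset X$ and an \'etale $K$-morphism $\varphi:U\to\Aff^n$. The subschemes of $U$ on which $\varphi$ is a closed embedding form an open set $\Omega\subset X^{[k]}$. The induced map $\Omega\to Y$ is \'etale, by the infinitesimal criterion. In view of \eqref{cut} and of strictness, it is enough to show that the trace map $H_c^*(\Omega;\QQ_2)\to H_c^*(Y;\QQ_2)$ is onto.

Take $D\subset U(\CC)$ which $\varphi$ maps biholomorphically onto an open ball $B$. Composing the trace with extension by zero from $D^{[k]}\subset\Omega$, we get extension by zero from $B^{[k]}\subset Y$. The latter is an isomorphism. Indeed, the dilations about the center of $B$ identify $Y\setminus B^{[k]}$ with a product of some space with $[1,\infty)$, and such a product has no cohomology with compact supports.
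\end{proof}

\subsection{Elementary computations}\label{elementary}

Consider the matrices
\begin{equation}\label{matrices}
A_1=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad C=A_2A_3 .
\end{equation}
For $N\ge1$, let $(\lambda_N,\mu_N)$ be the bottom row of $C^N$, and put $f_N=\lambda_N\mu_N-1\in\ZZ[u]$. Since $\det C=1$, the standard basis $e_1,e_2$ satisfies
\begin{equation}\label{det}
\det(A_1C^Ne_1,\,C^Ne_2)=-f_N(u).
\end{equation}

\begin{lem}\label{roots}
The polynomial $f_N$ is monic and has a unique real root $\theta_N$. The number $\theta_2$ is irrational, and no finitely generated field contains all the $\theta_N$.
\end{lem}

\begin{proof}
We have $(\lambda_1,\mu_1)=(u,1)$ and
$$
\mu_{N+1}=\lambda_N+\mu_N,\qquad\lambda_{N+1}=\lambda_N+u\mu_{N+1}.
$$
Thus $\lambda_N\mu_N$ is monic, has nonnegative coefficients, and has lowest term $Nu$. So $f_N$ has exactly one root $\theta_N\ge0$, and $0<\theta_N\le1/N$. In particular, the algebraic integer $\theta_2$ is irrational. By induction $uf_N=\lambda_N^2-u\mu_N^2$. The right side is positive for $u<0$, so there is no negative root.

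If $|u|\ge4$, then $|\lambda_N|\ge2|\mu_N|\ge2$. Indeed, these inequalities give $|\mu_{N+1}|\ge|\lambda_N|/2\ge1$, and then $|\lambda_{N+1}|\ge4|\mu_{N+1}|-|\lambda_N|\ge2|\mu_{N+1}|$. Hence all conjugates of $\theta_N$ have modulus less than $4$. The algebraic numbers in a finitely generated field form a number field, which contains finitely many algebraic integers with this property. But $\theta_N$ takes infinitely many values.
\end{proof}

\begin{lem}\label{perm}
Let $\Theta$ be the set of conjugates of $\theta_N$ over $\QQ$. If $\theta_N\notin K$, then $\nu(\FF_2^\Theta)\ge1$.
\end{lem}

\begin{proof}
In the image of $\Gamma$ in the permutation group of $\Theta$, the elements acting trivially on all composition factors of $\FF_2^\Theta$ form a normal $2$-subgroup $H$. Suppose that $c\in H$. The only fixed point of $c$ is $\theta_N$, so $|\Theta|$ is odd and $H$ has a fixed point, which must be $\theta_N$. The fixed set of a normal subgroup is $\Gamma$-stable, whence $\theta_N\in K$.
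\end{proof}

\section{Construction of homogeneous ideals in three variables}\label{construction}

By a representation of a poset we mean a functor to complex vector spaces, of finite total dimension. The representations on given coordinate spaces form an affine variety over $\QQ$, on which the changes of bases act.

\begin{defn}
A number $\theta$ is a \emph{rigid value} at a complex point $y$ of a $\QQ$-variety if some regular function, defined over $\QQ$ on a Zariski open set containing $y$, equals $\theta$ on a classical neighborhood of $y$. For a representation, we also require the open set and the function to be invariant under changes of bases.
\end{defn}

We realize $\theta_N$ as a rigid value first for a chain of sheaves, then for a graded module, and finally for an ideal.

\subsection{A chain of sheaves on a disc}

Let $\Lambda$ be the set of integers with the partial order $2i<2i\pm1$. It is the poset of cells of the real line. Representations of $\Lambda^2$ are compactly supported sheaves on the plane, constructible for the square grid. Representations of $\Lambda^2\times\ZZ$, with the usual order on $\ZZ$, are chains of morphisms of such sheaves.

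\begin{lem}\label{sheaves}
Some representation of $\Lambda^2\times\ZZ$ has the rigid value $\theta_N$.
\end{lem}

\begin{proof}
Let $D$ be a closed disc, $o_1,o_2,o_3$ interior points, and $j:D^\circ\to D$ the inclusion of their complement. Take standard generators $g_1,g_2,g_3$ of $\pi_1(D^\circ)$, based on $\partial D$, with $g_1g_2g_3=\partial D$. Choose disjoint closed sets $R_1,R_2\subset D$ as follows. The set $R_1$ is a disc around $o_1,o_2$ which carries the subgroup $\langle g_1,g_2\rangle$. The set $R_2$ is a collar of $\partial D$ with $o_3$ in its interior, which carries $\langle g_3,g_1g_2g_3\rangle$. Put $R=R_1\sqcup R_2$.

Put $g=g_2g_3$ and
$$
h_1=g_1g^Ng_2g^{-N}g_1^{-1},\qquad h_2=g^Ng_3g^{-N}.
$$
To $(g_1,g_2,g_3)$ apply the Hurwitz move $(a,b)\mapsto(aba^{-1},a)$, first $2N$ times on the last two entries and then once on the first two. Finally apply its inverse on the last two. The resulting triple begins with $h_1,h_2$. Hurwitz moves are induced by homeomorphisms of the punctured disc. So there is a simple arc $\alpha$, joining two of the $o_i$ and avoiding the third, whose regular neighborhood carries $\langle h_1,h_2\rangle$. We place $D$ in the plane so that $D$, $R$, $\alpha$ and the $o_i$ are subcomplexes of the grid.

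Let $\mathcal V$ be the local system on $D^\circ$ with monodromy $g_i\mapsto A_i$, as in \eqref{matrices}, where $u=\theta_N$. Define a chain $\cF_0\to\cF_1\to\cF_2\to\cF_3$, extended by zero outside $D$:
\begin{itemize}
\item $\cF_1=j_*\mathcal V$. Its stalk at $o_i$ is the fixed line of $A_i$.
\item By \eqref{det}, the monodromies along $h_1$ and $h_2$ have the same fixed line. So $\cF_1|_\alpha$ contains a constant subsheaf of rank one. Let $\cF_0\subset\cF_1$ coincide with it on $\alpha$, and with $\cF_1$ elsewhere.
\item Let $\mathcal L\subset\cF_1|_R$ be the constant subsheaf spanned by $e_1$ on $R_1$ and by $e_2$ on $R_2$. Put $\cF_2=\cF_1|_R/\mathcal L$. It is constant of rank one on $R\cap D^\circ$ and has zero stalks elsewhere.
\item $\cF_3=\CC_R$, and $\cF_2\to\cF_3$ is an isomorphism on $R\cap D^\circ$.
\end{itemize}

Let $\cF_\bullet'$ be a nearby representation. Injective and surjective structure maps remain so. Hence $\cF_1'=j_*\mathcal V'$ for a local system with monodromies $A_i'\ne1$ close to $A_i$, and $\cF_3'$ is a local system on $R$. The kernel $\mathcal L'$ of $\cF_1'|_R\to\cF_2'$ has one-dimensional stalks and injective structure maps, so it is also a local system on $R$. On $R\cap D^\circ$ we have $\mathcal V'/\mathcal L'\cong\cF_3'$.

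Thus the subsystem and the quotient both extend over the $o_i$. It follows that the $A'_i$ are unipotent, that $A_1',A_2'$ have a common fixed line $\ell_1$, and that the fixed line $\ell_2$ of $A_3'$ is preserved by $A_1'A_2'A_3'$. By continuity $\ell_1\neq\ell_2$. The unipotent operator $A_1'A_2'$ preserves both lines, so it is the identity. Therefore, in a suitable basis, the $A_i'$ have the form \eqref{matrices} with parameter $u'=\tr(A_2'A_3')-2$.

Finally, $\cF_0'|_\alpha$ is a constant subsheaf of $\cF_1'|_\alpha$ of rank one. So $h_1$ and $h_2$ still have a common fixed line, and $f_N(u')=0$ by \eqref{det}. As $u'$ is close to $\theta_N$, it equals $\theta_N$. The trace of the monodromy of $\cF'_1$ along a grid loop representing $g$, minus $2$, is the required function.
\end{proof}

\subsection{From sheaves to graded modules}

\begin{lem}\label{fold}
Let $\mathcal Q$ be a poset. Every rigid value of a representation $M$ of $\mathcal Q\times\Lambda\times\ZZ$ is a rigid value of a representation of $\mathcal Q\times\ZZ^2$.
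\end{lem}

\begin{proof}
We omit $\mathcal Q$ from the notation. We may assume that $M(i,j)=0$ unless $0\le j<m$. Put $L=2m$. For $s\in\ZZ$ and $0\le h<L$, let $\zeta(s,h)$ be the odd integer $i$ with $|s-Li|\le h$ if there is one, and the even integer $i$ with $|s-Li|<L$ otherwise. Then $\zeta(s,h)\le\zeta(s\pm1,h+1)$ in $\Lambda$. Hence
$$
\widetilde M(a,b)=M\Bigl(\zeta(a-b,a+b),\Bigl\lfloor\frac{a+b}2\Bigr\rfloor\Bigr)\quad\text{for }0\le a+b<L,
$$
extended by zero, is a representation of $\ZZ^2$.

We now recover $M$. The map $(s,j)\mapsto(j+\lceil s/2\rceil,\,j-\lfloor s/2\rfloor)$ from $\Lambda\times\ZZ$ to $\ZZ^2$ preserves the order. Restricting $\widetilde M$ along it gives representations $M_s$ of $\ZZ$ and morphisms $M_s\to M_{s\pm1}$ for even $s$. We have $M_{Li}=M(i,\cdot)$.

Let $i$ be even, and walk along $s=Li\pm t$, $0\le t\le L$. In the layer $j$, the value of $\zeta$ changes just once, on leaving the even position $t=L-2j-2$. Thus all morphisms crossed backwards are identities. Inverting them and composing along the walk gives the structure morphism $M(i,\cdot)\to M(i\pm1,\cdot)$.

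This procedure applies to every representation with the dimensions of $\widetilde M$ in which those morphisms are invertible. It is a regular map over $\QQ$, compatible with changes of bases, and it sends $\widetilde M$ to $M$. It remains to pull back the function.
\end{proof}

Applying the lemma twice, we pass from $\Lambda^2\times\ZZ$ to $\Lambda\times\ZZ^2$ and then to $\ZZ^3$. So $\theta_N$ is a rigid value of a representation $M$ of $\ZZ^3$.

\subsection{From graded modules to ideals}

For coprime $p,q$, grade $\CC[x,y,z]$ by
\begin{equation}\label{grading}
\deg x=(q,0),\qquad\deg y=(p,0),\qquad\deg z=(0,1).
\end{equation}
The homogeneous ideals of finite colength with a given Hilbert function form a $\QQ$-variety, possibly reducible. It is open and closed in the fixed locus of the corresponding torus on the Hilbert scheme.

\begin{prop}\label{ideal}
For suitable coprime $p\ne q$, the number $\theta_N$ is a rigid value at some homogeneous ideal $I\subset\CC[x,y,z]$ of finite colength.
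\end{prop}

\begin{proof}
Translate $M$ so that it is supported in $[0,L-1]^3$ for some $L$. Choose a homogeneous basis of $\bigoplus_\delta M_\delta$, with degrees $\delta_0,\dots,\delta_s$. Put $p=L+1$, $q=L+2$, $\xi=x^p$, $\eta=y^q$. Let $V_r$ be the space of forms of degree $r$ in $\xi,\eta$, and let $v_0,\dots,v_s$ be a basis of $V=V_s$.

For $\delta\in[0,L]^3$ put $F_\delta=\langle v_i:\delta_i\le\delta\rangle$. Sending $v_i$ to the image of the $i$-th basis vector of $M$ gives compatible surjections $F_\delta\to M_\delta$. Their kernels $E_\delta\subset V$ increase with $\delta$.

The homogeneous components of $\CC[x,y,z]$ are the spaces $x^ay^bz^dV_r$ with $0\le a<p$ and $0\le b<q$. Define
$$
I=(\xi,\eta)^{s+1}+y^{L+1}(\xi,\eta)^s+(z^{L+1})+\sum_{0\le a,b,d\le L}x^ay^bz^dE_{abd}.
$$
This is a homogeneous ideal of finite colength. For $(a,b,d)\in[0,L]^3$ it meets $x^ay^bz^dV$ exactly in $x^ay^bz^dE_{abd}$.

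In the same way, any homogeneous ideal $I'$ with the Hilbert function of $I$ determines an increasing family $E'_\delta\subset V$, and these spaces form vector bundles as $I'$ varies. Consider the complexes
\begin{equation}\label{cech}
E'_{Lbd}\oplus E'_{aLd}\oplus E'_{abL}\longrightarrow
E'_{aLL}\oplus E'_{LbL}\oplus E'_{LLd}\longrightarrow V,
\end{equation}
where the first map is $(w_1,w_2,w_3)\mapsto(w_2-w_3,w_3-w_1,w_1-w_2)$ and the second is the sum. The kernel of the first map is
$$
F'_{abd}=E'_{Lbd}\cap E'_{aLd}\cap E'_{abL}\supset E'_{abd}.
$$

If a coordinate of $\delta$ equals $L$, then $E_\delta=F_\delta$. So for $I'=I$ we have $F'=F$, and \eqref{cech} splits into one summand for each $v_i$. According to how many coordinates of $\delta_i$ are at most those of $(a,b,d)$, this summand is
$$
\CC^3\to\CC^3\to\CC,\quad\CC\to\CC^2\to\CC,\quad0\to\CC\to\CC,\quad\text{or}\quad0\to0\to\CC.
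$$
Each of these is exact in the middle. Exactness in the middle is an open condition defined over $\QQ$, and where it holds both maps have locally constant rank.

Hence, on a Zariski neighborhood of $I$ defined over $\QQ$, the quotients $F'_\delta/E'_\delta$ are vector bundles. They form a family of representations of $\ZZ^3$ whose member at $I$ is $M$. Evaluating on this family the invariant function attached to $M$ proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{converse}}

We use the correspondence which adds free points to a subscheme; for surfaces it is an operator of Li, Qin and Wang, see \cite[Section 3]{BFGK}. Let $j\in\{1,2\}$. Let $Z$ be a projective resolution, over $\RR$, of the closure of
$$
\{(\zeta,\xi)\in X^{[j]}\times X^{[k]}:\ \xi\text{ reduced},\ \zeta\subset\xi\},
$$
with projections $a$ and $b$. By Lemma \ref{smith}, the map $\Phi=b_*a^*$ sends $\cB(X^{[j]})$ to $\cB(X^{[k]})$.

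Choose distinct points $o_1,\dots,o_{k-j}$ in one coordinate ball $D\subset X$, and small balls $D_i\ni o_i$ with disjoint closures. Put $X'=X\setminus\bigcup\bar D_i$. The manifold $O=X'^{[j]}\times\prod D_i$ is open in $X^{[k]}$, so there is a restriction map $H_*(X^{[k]})\to H^{BM}_*(O)\cong H^*(O)$.

The set $b^{-1}(O)$ is a disjoint union of open pieces $Z_J$, where $J$ is the set of those $i$ for which $\zeta$ meets $D_i$. The map $b:Z_\emptyset\to O$ is proper of degree one, and $a=\pr_1\circ b$ on $Z_\emptyset$. The projection formula gives
\begin{equation}\label{restrict}
\Phi(\gamma)|_O=\pr_1^*\bigl(\gamma|_{X'^{[j]}}\bigr),
\quad\text{provided that }a^*\gamma|_{Z_J}=0\text{ for all }J\ne\emptyset.
\end{equation}
Note that $\pr_1^*$ is injective.

\subsection{Maximality of $X$}

Assume that $X^{[k]}$ is maximal, and take $j=1$. A class $\gamma\in H^i(X)$ with $0<i<2n$ vanishes on the balls, so \eqref{restrict} applies. If $\gamma\ne0$, then $\gamma|_{X'}\ne0$, hence $\Phi(\gamma)\neq0$ and $\gamma\notin\cB(X)$. As $1\in\cI(X)$, it follows that $\cB(X)\subset\{0,[X]\}$.

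Suppose that $[X]\in\cB(X)$. The class of a real point would lie in $\cI(X)$, so $X(\RR)=\emptyset$. Then $\beta_*(X)=\defi(X)=2$, which is impossible for a projective variety of dimension $n\ge2$. Thus $X$ is maximal.

\subsection{Comparison with the square}

Assume now only that $X$ is maximal. Take $j=2$, $k>2$, and choose the $o_i$ real. To finish the proof, it suffices to show that $\Phi$ is injective on $\cB(X^{[2]})$.

Let $\gamma\in\cB(X^{[2]})$ satisfy $\Phi(\gamma)=0$. The subvariety $Y_i=\{\zeta:o_i\in\zeta\}\cong\Bl_{o_i}X$ is maximal, so $\gamma|_{Y_i}=0$ by Lemma \ref{smith}. For $i\in J$, the set $a(Z_J)$ lies in $(X\setminus\bar D_i)\times D_i$, which retracts by deformation into $Y_i$. Hence \eqref{restrict} applies, and $\gamma|_{X'^{[2]}}=0$.

Since the balls are arbitrarily small, $\gamma$ vanishes on $X^{[2]}\setminus\bigcup Y_i$, and so it comes from $H_*(\bigcup Y_i)$. Any two of the $Y_i$ meet in one point. So this homology is generated by the $H_*(Y_i)$ and by loops which can be chosen in $D^{[2]}\simeq\PP^{n-1}$, where they bound. Moreover, all the $H_*(Y_i)$ have the same image, because $X$ is connected. Thus $\gamma=\phi_*\gamma'$, where $\phi:Y_1\to X^{[2]}$ is the inclusion.

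The class $\gamma'$ annihilates $\phi^*\cI(X^{[2]})$. We claim that this subring is all of $H^*(Y_1)$ (compare \cite[Lemma 4.2]{KR-surf}). It contains $\phi^*c_1(\mathcal O^{[2]})$, which is the class of the exceptional divisor. The powers of this class span the kernel of the restriction $H^*(Y_1)\to H^*(X\setminus o_1)$, whose image is that of $H^*(X)$. Let $\pi:\Bl_\Delta(X\times X)\to X^{[2]}$ be the double covering. For $w\in H^*(X)=\cI(X)$ of positive degree, the class $\pi_*\pr_1^*w$ lies in $\cI(X^{[2]})$ and restricts to $w$ on $X\setminus o_1$. This proves the claim, and so $\gamma=0$. \qed

\section{Hilbert cubes}

In this section we prove Theorem \ref{cube}. As in \cite{Fu}, motives modulo $2$ allow us to treat the complex and the real locus at once.

\subsection{Correspondences over the symmetric cube}

Put $S=X^{(3)}$, and let $\Ch$ denote the total Chow group modulo $2$. We use the relative correspondences of Corti and Hanamura \cite{CH}, disregarding the grading. The objects are nonsingular projective $\RR$-varieties with a morphism to $S$, and $\Hom(Y,Y')=\Ch(Y\times_SY')$. Composition is refined pull-back along the diagonal of the middle variety, followed by push-forward. We work in the idempotent completion of this additive category.

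Let $T_1=X$ and $T_2=X^2$, mapped to $S$ by $x\mapsto3x$ and $(x,y)\mapsto2x+y$. Call an object \emph{elementary} if it is a finite sum of copies of $T_1$ and $T_2$. Both maps are injective, so the endomorphism rings of $T_1$ and $T_2$ are the local rings $\Ch(X)$ and $\Ch(X^2)$. By the Krull--Schmidt theorem, a direct summand of an elementary object is elementary.

Let $S_i\subset S$ be the stratum of cycles with $i$ points in their support. Thus $S_1\cong T_1$ and $S_2\cong T_2\setminus\Delta$.

\begin{lem}\label{factor}
Let $Y,Y'$ be among $X^3$, $X\times X^{[2]}$, $X^{[3]}$. A correspondence from $Y$ to $Y'$ which vanishes over $S_3$ factors through an elementary object.
\end{lem}

\begin{proof}
For $i=1,2$, the reduced part $Y_i$ of $Y$ over $S_i$ is stratified by affine bundles over Grassmann bundles over $S_i$. Indeed, subschemes of length two at a point $x$ are lines in $T_xX$. Those of length three are either planes in $T_xX$ or curvilinear, and the curvilinear ones form an $\Aff^{n-1}$-bundle over the space of lines. By the localization sequence, homotopy invariance and the Grassmann bundle formula, the product
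$$
\Ch(Y_i)\otimes\Ch(Y_i')\to\Ch(Y_i\times_{S_i}Y_i')
$$
is therefore onto.

Taking closures, we lift classes on $Y_i$ and $Y_i'$ to morphisms $Y\to T_i$ and $T_i\to Y'$. Their composition is the push-forward of a class over $\bar S_i$ which extends the product. So, subtracting from the given correspondence a sum of compositions through $T_2$, we make it vanish over $S_3\cup S_2$. The remainder comes from $Y_1\times_{S_1}Y_1'$, and is a sum of compositions through $T_1$.
\end{proof}

We have $\FF_2[\mathfrak S_3]\cong\FF_2[\ZZ/2]\times M_2(\FF_2)$. Let $e$ be an idempotent of rank one in the second factor, and let $\mathsf L$ be the summand of $X^3$ cut out by $e$.

\begin{prop}\label{motive}
There is an elementary object $T$ such that
$$
(X\times X^{[2]})\oplus T_1^{\oplus\binom n2}\oplus T\ \cong\ X^{[3]}\oplus\mathsf L\oplus T.
$$
\end{prop}

\begin{proof}
Put $A=X\times X^{[2]}$ and $B=X^{[3]}\oplus\mathsf L$. Over $S_3$, the variety $X^3$ is an $\mathfrak S_3$-torsor, and $A$ and $X^{[3]}$ are its quotients by $\mathfrak S_2$ and $\mathfrak S_3$. Homomorphisms of permutation modules define, functorially, correspondences between such quotients. The three-dimensional permutation module is isomorphic to $\FF_2\oplus\FF_2[\mathfrak S_3]e$. Taking closures, we get morphisms $f:A\to B$ and $g:B\to A$ which are mutually inverse over $S_3$. By Lemma \ref{factor}, they are mutually inverse modulo the morphisms which factor through elementary objects.

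Write $1_A=gf+vw$, with $w:A\to T'$ and $T'$ elementary. Then $(f,w):A\to B\oplus T'$ is a split injection. Its complement $T''$ is zero in the quotient category. So $T''$ is a summand of an elementary object, and hence is elementary. Thus $A\oplus T''\cong B\oplus T'$.

To compare $T'$ with $T''$, apply $\Hom(s,-)$ for a point $s:\operatorname{Spec}\CC\to S$. This functor sends $Y$ to $\Ch(Y_s)$. The fibers are paved by affine spaces, and we obtain the following dimensions:
$$
\begin{array}{c|ccccc}
s&A&X^{[3]}&\mathsf L&T_2&T_1\\ \hline
2x+y,\ x\ne y&n+1&n&1&1&0\\
3x&n&n+\binom n2&0&1&1
\end{array}
$$
By the first row, $T_2$ occurs equally often in $T'$ and $T''$. By the second, $T''$ has $\binom n2$ more copies of $T_1$.
\end{proof}

\subsection{Proof of Theorem \ref{cube}}

Correspondences act on $H^*(Y(\CC))$ through the usual cycle class, and on $H^*(Y(\RR))$ through the class of Borel and Haefliger \cite{BH}. This gives two additive functors on our category. Let $h$ denote the total dimension of either of them, and put $m=h(X)$.

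The group $\mathfrak S_3$ acts on the cohomology of $X^3$ by permuting the tensor factors. The invariants of the subgroup of order three have dimension $(m^3+2m)/3$. Their complement is the part on which $M_2(\FF_2)$ acts, and $e$ cuts out half of it. Hence $h(\mathsf L)=(m^3-m)/3$, and Proposition \ref{motive} gives
$$
h(X^{[3]})=m\,h(X^{[2]})+\binom n2m-\frac{m^3-m}3 .
$$
Subtracting the real version of this identity from the complex one proves the theorem. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Contribution of one ideal}

Let $X$ be defined over a finitely generated field $K\subset\RR$, and let $\nu$ be as in Section \ref{galois}. By Lemma \ref{roots}, we can fix $N$ with $\theta_N\notin K$. Let $I$ be the ideal of Proposition \ref{ideal} and $\ell$ its colength. It contains the monomial ideal $J=(\xi,\eta)^{s+1}$ of $\CC[x,y]$.

Extend the grading \eqref{grading} to $\CC[x,y,z,w_1,\dots,w_{n-3}]$, giving each $w_i$ a new independent degree. Let $T$ be the corresponding torus. Its fixed locus in $(\Aff^n)^{[k]}$ is a disjoint union of $\QQ$-varieties $H_h$, indexed by the Hilbert functions $h$. Call $h$ \emph{special} if $\theta_N$ is a rigid value at some point of $H_h$.

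\begin{lem}\label{count}
The rank of $1+c^*$ on $H^*(X^{[k]})$ is at least the number of special Hilbert functions of colength $k$.
\end{lem}

\begin{proof}
By \eqref{obstruction} and Lemmas \ref{etale} and \ref{torus}, this rank is at least $\sum_h\nu(H_h)$. Let $h$ be special, and let $\tau$ be the corresponding function on an open subset of $H_h$. It equals $\theta_N$ on a geometric irreducible component, of some dimension $r$. Let $\mathcal C$ be the orbit of this component under $\Gal(\bar\QQ/\QQ)$. Then $\tau$ defines an equivariant surjection from $\mathcal C$ to the set $\Theta$ of conjugates of $\theta_N$.

Removing all other components leaves an open subset $U\subset H_h$, defined over $\QQ$, with
$$
H_c^{2r}(U;\QQ_2)=\QQ_2^{\mathcal C}(-r)\supset\QQ_2^\Theta(-r).
$$
This group is pure of weight $2r$. By \eqref{cut} and Lemma \ref{perm}, $\nu(H_h)\ge\nu(U)\ge1$.
\end{proof}

\subsection{Ideals of a prescribed colength}

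Let $d\ge0$. Let $\Sigma_d$ be the set of monomials $mz^i$ with $i\le d$, where $m$ is a monomial in $x,y$ outside $J$. Let $\Sigma\supset\Sigma_d$ be a finite set of monomials, closed under taking divisors, all of degree at most $d$ in $z$. Put
$$
I_\Sigma=\bigl\langle\text{monomials }m\notin\Sigma\text{ with }\deg_zm\le d\bigr\rangle_\CC\ \oplus\ z^{d+1}(I,w_1,\dots,w_{n-3}).
$$
Since $\Sigma\supset\Sigma_d$ and $J\subset I$, this is a homogeneous ideal. Its colength is $|\Sigma|+\ell$.

The Hilbert function $h$ of $I_\Sigma$ is special. Indeed, the operation $I'\mapsto(I':z^{d+1})\cap\CC[x,y,z]$ merely selects homogeneous components. It is therefore a $\QQ$-morphism from $H_h$ to the variety of ideals with the Hilbert function of $I$, and it sends $I_\Sigma$ to $I$.

\begin{proof}[Proof of Theorem \ref{main}]
1) Put $d=\lfloor k^{1/n}/2\rfloor$. Let $\mathcal M$ be the set of monomials of total degree $d$ which are divisible by $\eta^{s+1}$. Its cardinality $r$ is asymptotic to $d^{n-1}/(n-1)!$ as $k\to\infty$. Form $\Sigma$ as the union of
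\begin{itemize}
\item $\Sigma_d$ and all monomials of total degree less than $d$,
\item an arbitrary subset of $\mathcal M$ with $\lfloor r/2\rfloor$ elements,
\item the monomials $1,x,\dots,x^t$.
\end{itemize}
The first two items contribute at most $(d+1)^n+O(d)$ monomials, which is less than $k-\ell$ for large $k$. So $t$ can be chosen, independently of the subset, to make the colength of $I_\Sigma$ equal to $k$.

As $p\ne q$, distinct monomials of the same total degree have distinct multidegrees. Hence distinct subsets of $\mathcal M$ give distinct special Hilbert functions. By Lemmas \ref{smith} and \ref{count},
$$
\defi(X^{[k]})\ge2\binom r{\lfloor r/2\rfloor}\ge\frac{2^{r+1}}{r+1},
$$
and this gives the required bound with $\varepsilon_n$ depending only on $n$.

\smallskip
2) If $X$ is defined over $\QQ$, take $K=\QQ$ and $N=2$. Then $I$ and $J$ depend neither on $X$ nor on $n$. With $d=0$ and $\Sigma=\Sigma_0\cup\{1,x,\dots,x^t\}$, we get a special Hilbert function of every colength $k\ge k_0:=\ell+|\Sigma_0|$. By Lemma \ref{count}, $c$ acts nontrivially on $H^*(X^{[k]})$ for these $k$, so $X^{[k]}$ is not maximal.

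If $X$ is a real complete intersection, approximate the coefficients of its equations by rational numbers. A smooth family is analytically trivial near any finite subset of a fiber. So the relative Hilbert scheme, which is proper over the space of nonsingular complete intersections, is a product near each of its points. The cohomology groups of its fibers therefore form a local system, and the rank of $1+c^*$ is locally constant on the real parameters. Hence $c$ acts nontrivially on $H^*(X^{[k]})$ for $k\ge k_0$ in this case as well.
\end{proof}

\end{document}
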